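\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\pt}{\smallskip\noindent$\bullet\quad$}

\begin{document}

\title{A Short Proof of the Half-tube Theorem for Hypersurfaces with
mean curvature bounded away from zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ilias, Nelli and Soret compared the volume entropy of a hypersurface with that
of the ambient manifold by means of an embedded half-tube of fixed radius. We
give a short proof of their half-tube theorem, by applying the second
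derivative test to the double points of the parallel hypersurfaces. The proof
uses no local graphs, no elliptic estimates and no bound on the injectivity
radius. It covers hypersurfaces with compact boundary, and gives an explicit
radius when the boundary is empty.
\end{abstract}

\section{Introduction}

The volume of a properly embedded hypersurface can grow much faster than that
of the ambient manifold, because many sheets fit in a thin region. S.~Ilias,
B.~Nelli and M.~Soret \cite{INS} showed that positive mean curvature prevents
this. Their half-tube theorem \cite[Theorem 3.1]{INS} concerns a hypersurface
$M$ with bounded second fundamental form and mean curvature bounded away from
zero, properly embedded in a simply connected manifold $\N$ of bounded
curvature. It asserts that the normal segments of some fixed length, on the
mean-convex side of $M$, form an embedded collar. From this they deduce that
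the volume entropy of $M$ is at most that of $\N$. They also answer, for such
hypersurfaces, the question of M.~do~Carmo whether a complete noncompact stable
hypersurface of $\R^{n+1}$ with constant mean curvature is minimal.

For constant mean curvature, the half-tube theorem goes back to W.~Meeks and
H.~Rosenberg \cite{MR} in $\R^3$, and to W.~Meeks and G.~Tinaglia \cite{MT} in
Riemannian manifolds. In \cite{MT}, two nearby sheets are written as graphs in
a chart of uniform size, and are kept apart by an appeal to the maximum
principle for quasilinear equations. In \cite{INS}, one sheet is written as a
graph over the other. The proof then goes through a gradient estimate for this
graph, harmonic coordinates, an expansion of the mean curvature equation,
Schauder estimates and a barrier on $M$. Recently G.~Niu \cite{Ni} answered
do~Carmo's question for all properly embedded hypersurfaces of $\R^{n+1}$. His
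argument, for constant mean curvature, works with the variable radius of the
inscribed balls in place of a tube of fixed radius.

The aim of this note is to prove the half-tube theorem (Theorem \ref{tube})
from the Riccati and Hessian comparison theorems alone. Instead of comparing
two sheets of $M$, we study the locus equidistant from them. This is a smooth
hypersurface, swept out by double points of the hypersurfaces parallel to $M$.
The distances to both sheets are strictly superharmonic, and the second
derivative test shows that their common value has no minimum on this locus.
The test tolerates a small penalty term, and such a term forces a minimum to
exist. Hence there are no double points.

The ingredients are classical. For compact $M$, the statement belongs to the
family of rolling theorems, and the closest antecedent of our point of view is
the work of R.~Howard \cite{Ho}. He proved that the cut distance of a compact
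boundary with positive mean curvature equals its focal distance when
$\Ric\geq0$. Examining a first self-contact is also the usual way to show that
a curvature flow preserves embeddedness. The penalty term is the device of
H.~Omori \cite{Om}, and we handle its nonsmoothness as E.~Calabi \cite{Ca} did.
In a related direction, J.~Ge \cite{Ge} and H.~Xue \cite{Xu} minimize a
perturbed distance between different boundary components of a mean convex
domain in Euclidean space (and, in \cite{Xu}, hyperbolic space). Our
contribution is to minimize over the double points, with a penalty defined on
$\N$. With this choice, no derivative of the second fundamental form or of the
curvature enters, and the size of the neighborhoods involved plays no role.

The note is organized as follows. Section \ref{comparison} contains two
standard comparison estimates. The half-tube theorem is proved in Section
\ref{tubes}. For completeness, we recover the comparison of entropies in
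Section \ref{entropies} and the application to do~Carmo's question in Section
\ref{docarmo}.

\section{Hessian estimates for distance functions}
\label{comparison}

In the whole note, $(\N,g)$ is a complete connected Riemannian manifold of
dimension $n+1$, with distance $d$, and $M\subset\N$ is a smooth properly
embedded hypersurface whose boundary is compact, possibly empty. We denote by
$\nu$ a unit normal field, by $A=-\nabla\nu$ the shape operator and by
$H=\frac1n\tr A$ the mean curvature. We assume that, for some positive
constants $k,a,h$,
\begin{equation}\label{hyp}
|\sec_{\N}|\leq k^2,\qquad A\leq a\,\mathrm{Id},\qquad H\geq h .
\end{equation}
We set
\begin{equation}\label{rho}
E(p,t)=\exp_p(t\nu(p)),\qquad
\rho=\min\Big\{\frac1k\arctan\frac ka,\ \frac h{k^2}\Big\}.
\end{equation}
If $p\notin\partial M$ and $dE$ is invertible at $(p,t)\in M\times\R$, then $E$
has a local inverse which sends $E(p,t)$ to $(p,t)$. We call its second
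component the \emph{local distance} associated with $(p,t)$. By the Gauss
lemma, its gradient is the unit vector field $\partial_tE$.

\begin{lemma}\label{riccati}
Let $0<r<\rho$, and define the positive constants
\[
b=k\tan\Big(kr+\arctan\frac ak\Big),\qquad \eta=n(h-k^2r).
\]
On $M\times[0,r]$, the differential $dE$ is invertible, with Jacobian between
$e^{-nbr}$ and $1$. The local distance $u$ associated with a point $(p,t)$ of
this set satisfies, at $E(p,t)$,
\begin{equation}\label{hess}
\nabla^2u\geq-b\,(g-du\otimes du),\qquad \Delta u\leq-\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(t)=E(p,t)$, $0\le t\le r$. Up to the first time at which $dE$ is
singular, $\nabla^2u$ has $\gamma'$ in its kernel, and the operator
$A_t=-\nabla^2u$ on $\gamma'^{\perp}$ solves the Riccati equation
\[
A_t'=A_t^2+R(\cdot,\gamma')\gamma',\qquad A_0=A .
\]
Taking traces gives $(\tr A_t)'\geq-nk^2$, so $\tr A_t\geq\eta$. By the Riccati
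comparison theorem \cite{EH}, $A_t\leq y(t)\,\mathrm{Id}$, where $y'=y^2+k^2$
and $y(0)=a$. Since $y(t)\le y(r)=b$, we get \eqref{hess}. For $X\in T_pM$, the
field $J(t)=dE_{(p,t)}(X)$ is orthogonal to $\gamma'$ and satisfies $J'=-A_tJ$.
Hence $|J(t)|\geq e^{-bt}|X|$, and there is no singular time in $[0,r]$.
Finally, the logarithmic derivative of the Jacobian is $-\tr A_t\in[-nb,0]$.
\end{proof}

Fix $o\in\N$. Our penalty is the proper function $\psi=\sqrt{1+d(o,\cdot)^2}$.

\begin{lemma}\label{calabi}
Near each $x\in\N$ there is a smooth function $\tilde\psi\geq\psi$ such that,
at $x$,
\[
\tilde\psi=\psi,\qquad|\nabla\tilde\psi|\leq1,\qquad
\nabla^2\tilde\psi\leq(k+3)\,g .
\]
\end{lemma}

\begin{proof}
If $x=o$, take $\tilde\psi=\psi$. Otherwise, let $\ell=d(o,x)$ and let $m$ be
the midpoint of a minimizing geodesic from $o$ to $x$. The function
$s=\ell/2+d(m,\cdot)$ is smooth near $x$, and $s\geq d(o,\cdot)$ with equality
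at $x$. By the Hessian comparison theorem \cite{Pe},
$\nabla^2s\leq k\coth(k\ell/2)\,g\leq(k+2/\ell)\,g$ at $x$. Take
$\tilde\psi=f(s)$ with $f(s)=\sqrt{1+s^2}$, and use $0\le f'\leq\min\{1,s\}$
and $f''\leq1$.
\end{proof}

\section{Embedded half-tubes on the mean-convex side}
\label{tubes}

\begin{definition}\label{side}
An open set $\Omega\subset\N\setminus M$ is a \emph{mean-convex side} of $M$
if, outside a compact set $C\supset\partial M$, it is a smooth domain (not
necessarily connected) with boundary $M\setminus C$ and inner normal $\nu$.
When $\partial M=\emptyset$, we require $C=\emptyset$.
\end{definition}

If $\N$ is simply connected and $M$ is connected without boundary, as in
\cite[Theorem 3.1(1)]{INS}, then $M$ separates $\N$ into two components by the
Jordan--Brouwer theorem \cite[Chapter 4]{Hi}. The one into which $\nu$ points
is a mean-convex side.

\begin{theorem}\label{tube}
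Assume that $M$ and $\N$ satisfy \eqref{hyp}, and let $\Omega$ be a mean-convex
side of $M$.

(1) If $\partial M=\emptyset$, then $E$ maps $M\times(0,\rho)$
diffeomorphically onto an open subset of $\Omega$, where $\rho$ is given by
\eqref{rho}.

(2) If $\partial M$ is compact, there are a compact set $K\subset M$ and a
radius $\rho'>0$, depending only on $K$ and $\rho$, such that $E$ maps
$(M\setminus K)\times(0,\rho')$ diffeomorphically onto an open subset of
$\Omega$.

In both cases, $d(E(p,t),M)=t$ on the half-tube.
\end{theorem}

\begin{remark}\mbox{}

\pt In $\R^{n+1}$ we may let $k\to0$ in (1). This gives the radius $1/a$, which
is optimal for spheres and cylinders.

\pt In general the radius must depend on $h$. In $\mathbb H^{n+1}$, the
$s$-neighborhood of a totally geodesic hyperplane is bounded by a hypersurface
with $a=h=\tanh s$, whose widest half-tube has radius $s$.

\pt A hypersurface with boundary need not separate $\N$. Statement (2) in
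\cite{INS} speaks of the mean-convex side all the same, and Definition
\ref{side} makes this assumption explicit. It cannot be omitted. In
$\mathbb H^2$, with the metric $ds^2+\sinh^2\!s\,d\theta^2$, the spiral
$s=\log\theta$, $\theta\geq\theta_0\gg1$, is properly embedded and its
curvature tends to $1$. Its inner normal segments hit the preceding turn after
a time which tends to $0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tube}]
We prove (1) and (2) together. A \emph{double point} is a triple
$(p,q,t)\in M\times M\times[0,\rho)$ with $p\neq q$ and $E(p,t)=E(q,t)$.
Necessarily $t>0$. Put
\begin{align*}
\rho'&=\inf\big(\{\rho\}\cup
\{t:\ (p,q,t)\text{ is a double point with }p\in\partial M\}\big),\\
K&=\{p\in M:\ d(p,C)\leq2\rho\}.
\end{align*}
In case (1), $\rho'=\rho$ and $K=\emptyset$. In case (2), $K$ is compact, and
only points of $K$ enter the definition of $\rho'$, since $d(p,q)\leq 2t$.
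Moreover $\rho'>0$. Otherwise, a sequence of double points would converge to
some $(p,p,0)$ with $p\in\partial M$, whereas $E$ is injective near $(p,0)$.

\medskip
\emph{Step 1. There is no double point with $t<\rho'$.}

Suppose that there is one, at time $t_0$. Fix $r\in(t_0,\rho')$, and let
$b,\eta$ be as in Lemma \ref{riccati}. Let $D$ be the set of double points with
$t\leq r$. It is closed in $M\times M\times[0,r]$, because $E$ is locally
injective. Consider on $D$ the function
\[
F(p,q,t)=t+\delta\,\psi(E(p,t)),
\]
where $\delta\in(0,1)$ is so small that $F<r$ at the given double point and
\begin{equation}\label{delta}
b\delta^2+n(k+3)\delta<\eta .
\end{equation}
Since $\psi$ is proper and $M$ is properly embedded, the sublevel sets of $F$
are compact. So $F$ attains its minimum at some $(p,q,t)\in D$. Here $0<t<r$,
and $p,q\notin\partial M$ because $r<\rho'$.

Let $x=E(p,t)=E(q,t)$, and take $\tilde\psi$ as in Lemma \ref{calabi}. Let $u$
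and $v$ be the local distances associated with $(p,t)$ and $(q,t)$. We have
$\nabla u\neq\nabla v$ at $x$, since $p=\exp_x(-t\nabla u)$ and
$q=\exp_x(-t\nabla v)$ are distinct. Hence
\[
\Sigma=\{u=v\}
\]
is a smooth hypersurface near $x$. Every $z\in\Sigma$ close to $x$ is the image
of an element of $D$ with time $u(z)$. Therefore the restriction of
$u+\delta\tilde\psi$ to $\Sigma$ has a local minimum at $x$. All derivatives
below are taken at $x$.

By the Lagrange multiplier rule, there is $\lambda\in\R$ such that $x$ is a
critical point, in $\N$, of
\[
w=(1-\lambda)u+\lambda v+\delta\tilde\psi .
\]
Thus $|(1-\lambda)\nabla u+\lambda\nabla v|\leq\delta<1$. As $\nabla u$ and
$\nabla v$ are unit vectors, this forces $0<\lambda<1$. Since $dw=0$ and
$w=u+\delta\tilde\psi$ on $\Sigma$, the second derivative test gives
$\nabla^2w\geq0$ on $T=T_x\Sigma$.

Let $\xi$ be a unit normal to $T$. On $T$ we have $du=dv=-\delta\,d\tilde\psi$,
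so that $1-du(\xi)^2=|du_{|T}|^2\leq\delta^2$. By \eqref{hess},
\[
\tr_T\nabla^2u=\Delta u-\nabla^2u(\xi,\xi)\leq-\eta+b\delta^2,
\]
and the same holds for $v$. Consequently
\[
0\leq\tr_T\nabla^2w\leq-\eta+b\delta^2+n(k+3)\delta,
\]
which contradicts \eqref{delta}.

\medskip
\emph{Step 2. If $p\in M\setminus K$ and $0<t<\rho'$, then $d(E(p,t),M)=t$ and
$E(p,t)\in\Omega$.}

This is the usual argument on cut points. Let $\gamma(t)=E(p,t)$. The times
$t\geq0$ at which $d(\gamma(t),M)=t$ form a closed interval, which contains all
small $t\ge0$. For $0<t<\rho'$ in this interval, $\gamma((0,t])$ starts into
$\Omega$ and avoids $M\cup C$, so it lies in $\Omega$. It remains to exclude
that the interval is $[0,\tau]$ with $0<\tau<\rho'$.

In that case, take $t_j\downarrow\tau$ with $t_j<\rho'$ and
$\gamma(t_j)\in\Omega$. A shortest geodesic from $\gamma(t_j)$ to $M$ has
length $s_j<t_j$. It stays within distance $2\rho$ of $p$, so it avoids $C$.
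It therefore runs in $\Omega$ until it meets $M$, orthogonally, at a point
$q_j$. This means that
\begin{equation}\label{cut}
E(q_j,s_j)=E(p,t_j),\qquad s_j<t_j .
\end{equation}
Now $s_j\to\tau$ and, by properness, a subsequence of $(q_j)$ converges to some
$q\in M$. Then $E(q,\tau)=E(p,\tau)$, and $q=p$ by Step 1. So \eqref{cut}
contradicts the injectivity of $E$ near $(p,\tau)$.

\medskip
Finally, suppose that two points $(p,t)$ and $(q,s)$ of
$(M\setminus K)\times(0,\rho')$ have the same image. Step 2 gives $t=s$, and
then Step 1 gives $p=q$. Thus $E$ is an injective local diffeomorphism from
this set into $\Omega$.
\end{proof}

\section{Comparison of volume entropies}
\label{entropies}

From now on, $M$ is connected, noncompact and as in Theorem \ref{tube}(1). Fix
$\sigma\in M$. Let $B^M(R)$ and $B^{\N}(R)$ be the geodesic balls of $M$ and
$\N$ centered at $\sigma$, and write $|\cdot|$ for the volume in the
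appropriate dimension. The entropies $\mu_M$, $\mu_M^{\N}$ and $\mu_{\N}$ are
the values of $\limsup_{R\to\infty}R^{-1}\log V(R)$ for $V(R)=|B^M(R)|$,
$|M\cap B^{\N}(R)|$ and $|B^{\N}(R)|$, respectively. The next two statements
correspond to \cite[Corollaries 5.2 and 5.3]{INS}.

\begin{corollary}\label{volume}
There is a constant $c=c(n,k,a,h)$ such that
\[
|M\cap B^{\N}(R)|\leq c\,|B^{\N}(R)|\qquad\text{for all }R\geq1 .
\]
In particular, $\mu_M\leq\mu_M^{\N}\leq\mu_{\N}$.
\end{corollary}

\begin{proof}
Take $r=\rho/2$. The half-tube of radius $r$ over $M\cap B^{\N}(R)$ is embedded
in $B^{\N}(R+r)$. By the Jacobian bound of Lemma \ref{riccati},
\[
re^{-nbr}\,|M\cap B^{\N}(R)|\leq|B^{\N}(R+r)| .
\]
By the Bishop--Gromov theorem \cite{Pe}, the ratio $|B^{\N}(R+r)|/|B^{\N}(R)|$
is at most the corresponding ratio in constant curvature $-k^2$, which is
bounded for $R\geq1$. For the last assertion, note that
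$B^M(R)\subset M\cap B^{\N}(R)$.
\end{proof}

For a compact set $L\subset M$, let $\lambda_0(M\setminus L)$ be the infimum of
$\int|\nabla f|^2/\int f^2$ over the nonzero $f\in C_0^\infty(M\setminus L)$.
The bottom of the essential spectrum of $M$ is
$\lambda_0^{ess}(M)=\sup_L\lambda_0(M\setminus L)$.

\begin{corollary}\label{spectrum}
If $M$ has infinite volume, then $\lambda_0^{ess}(M)\leq\mu_{\N}^2/4$. The
volume of $M$ is infinite whenever $\N$ has positive injectivity radius.
\end{corollary}

\begin{proof}
We use exponential test functions, following R.~Brooks \cite{Br}. Let
$\alpha>\mu_{\N}/2$. Let $\chi$ be a smooth function on $M$ which vanishes near
$L$ and equals $1$ outside some ball $B^M(R_0)$. For $R>R_0$, set
\[
f=\chi\,\min\{1,e^{\alpha(R-d_M(\sigma,\cdot))}\}.
\]
Corollary \ref{volume} gives $2\alpha>\mu_M$, so $f\in W^{1,2}(M)$. As $M$ is
complete, $f\in W_0^{1,2}(M\setminus L)$. We have
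$\int|\nabla f|^2\leq\int|\nabla\chi|^2+\alpha^2\int f^2$, and
$\int f^2\to\infty$ as $R\to\infty$. Hence
$\lambda_0(M\setminus L)\leq\alpha^2$, which proves the first assertion.

For the second, let $r=\rho/2$. By Theorem \ref{tube}, each open ball of radius
$r/2$ centered at a point $E(p,r/2)$ lies in
$\{z\in\Omega:d(z,M)<r\}=E(M\times(0,r))$. This set has volume at most $r|M|$,
by Lemma \ref{riccati}. Since $M$ is unbounded, infinitely many of these balls
are pairwise disjoint. Their volumes have a positive lower bound, because
$\sec_{\N}\le k^2$ and the injectivity radius is positive.
\end{proof}

\section{An application to do Carmo's question}
\label{docarmo}

The index of $M$ is the supremum of the dimensions of the subspaces of
$C_0^\infty(M)$ on which the form
\[
Q(f)=\int_M|\nabla f|^2-\big(|A|^2+\Ric(\nu,\nu)\big)f^2
\]
is negative definite. We now recover \cite[Theorem 7.2]{INS}.

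\begin{corollary}\label{index}
Let $M$ be as in Section \ref{entropies}, with infinite volume. If
\[
\inf_M\big(nH^2+\Ric(\nu,\nu)\big)>\frac{\mu_{\N}^2}{4},
\]
then $M$ has infinite index.
\end{corollary}

\begin{proof}
Since $|A|^2\geq nH^2$, Corollary \ref{spectrum} provides, outside any compact
set, a compactly supported function $f$ with $Q(f)<0$. By induction, we obtain
infinitely many such functions with disjoint supports.
\end{proof}

In particular, consider a connected noncompact hypersurface without boundary,
properly embedded in $\R^{n+1}$, with bounded second fundamental form and
constant mean curvature. If its index is finite, then it is minimal.

\begin{remark}
In \cite{INS}, the infiniteness of the volume is taken from a theorem of
K.~Frensel \cite{Fr} for ambient manifolds of bounded geometry. That case is
covered by Corollary \ref{spectrum}. Unlike Theorem \ref{tube} and Corollary
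\ref{volume}, Corollary \ref{index} does need such a hypothesis. Let $S$ be a
complete plane of finite area whose end is a hyperbolic cusp. Take
$\N=S\times\mathbb S^2(R)$ and $M=S\times\Gamma$, where $\Gamma$ is a circle of
geodesic curvature $\kappa>0$. Then $\mu_{\N}=0$, $\lambda_0^{ess}(M)=1/4$ and
$|A|^2+\Ric(\nu,\nu)=\kappa^2+R^{-2}$. So the index is finite when
$\kappa^2+R^{-2}<1/4$.
\end{remark}

\end{document}
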